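\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\dinv{\operatorname{dinv}}
\def\area{\operatorname{area}}
\def\barstat{\operatorname{bar}}
\def\fubini{\overline{\mathcal{F}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]

\title{Link homology and packed words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson expressed the Poincar\'e series of the triply graded homology of each
Elias--Hogancamp complex as an inner product with a symmetric function $L_v$.
We give an elementary proof of this theorem. Earlier proofs evaluate the inner
product by superization, which rests on the theory of quasisymmetric functions.
We expand a geometric series instead. The two terms of the factor $t^{|v|}+a$
in the Elias--Hogancamp recurrence are then the ends of a sum whose other terms
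cancel in pairs. We also derive Wilson's finite formula for $L_v$ by cutting
each word once.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the objects from knot theory. The \emph{full twist} on $n$
strands is the braid $(\sigma_1\sigma_2\cdots\sigma_{n-1})^n$, whose closure is
the $(n,n)$ torus link. For each word $v\in\{0,1\}^n$, Elias and Hogancamp
\cite{EH} construct a complex $C_v$ of Soergel bimodules. The word $0^n$ gives
the full twist. Let $f_v=f_v(q,a,t)$ be the Poincar\'e series of the triply
graded homology of $C_v$, and let $|v|$ be the number of ones in $v$. By
Proposition 1.5 and Theorem 1.6 of \cite{EH},
\begin{align}
\label{eh}
f_\emptyset=1,\qquad f_{v0}=f_{1v}+qf_{0v},\qquad f_{v1}=(t^{|v|}+a)f_v .
\end{align}
These rules have only one solution in power series in $q$: they determine the
coefficient of $q^r$ in $f_v$ by induction on the sum of $r$, the length of
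$v$, and the number of zeros in $v$. We use nothing else about link homology.

Wilson \cite{W16} defined the \emph{link symmetric function} $L_v$ and proved
that the coefficient of $a^d$ in $f_v$ is $\langle L_v,e_{n-d}h_d\rangle$. His
proof checks a longer form of \eqref{eh}, with a separate lemma for $v=0^n$.
Later work proceeds one letter at a time, as we will. Hogancamp \cite{Hog}
generalized both \eqref{eh} and the product formula in Corollary
\ref{cor:infinite} below. The closest argument to ours is Wilson's proof of
Corollary 1 in \cite{W22}, which checks a one-letter recurrence for the same
inner product in the setting of all torus links. The rotation of words that we
use is also known; see Lemma 2.1 of \cite{W16} and Lemma 4.2 of \cite{GMV}.

Both \cite{W16} and \cite{W22} evaluate the inner product by quoting the
superization, or shuffle, rule. To obtain that rule one standardizes the
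labelings, expands in Gessel's quasisymmetric functions, applies a theorem that
transfers such expansions to a signed alphabet, and then undoes the
standardization in that alphabet \cite[Section 4]{HHL}. Our simplification is
that all of this can be omitted. We compute the inner product from its
definition, and the signs that appear cancel in the single line \eqref{cancel},
which is also the line that verifies the last rule in \eqref{eh}. The pairing
of terms is an instance of the familiar splitting and merging of blocks in an
ordered set partition, as in \cite{BS}. Besides \eqref{eh}, the proof quotes
only two facts from Chapter 7 of \cite{EC2}: for a symmetric function $F$,
\begin{align}
\label{dual}
\langle F,h_{\alpha_1}\cdots h_{\alpha_k}\rangle
 &=\text{the coefficient of $x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ in $F$},\\
\label{geom}
1+e_1z+e_2z^2+\cdots&=(1-h_1z+h_2z^2-\cdots)^{-1}.
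\end{align}

Section \ref{sec:infinite} proves Wilson's theorem for every $v$. Section
\ref{sec:finite} proves his second formula, which has finitely many terms for
each monomial. Section \ref{sec:conjectures} notes two statements left open in
\cite{W16} that follow from these proofs.

\section{An infinite formula}
\label{sec:infinite}

Write $\mathbb{N}$ for the nonnegative integers and $\mathbb{P}$ for the
positive integers. We view a pair of words $(\gamma,\pi)$ as a row of columns,
where column $i$ has \emph{height} $\gamma_i\in\mathbb{N}$ and \emph{label}
$\pi_i$. Labels may come from any totally ordered set.

\begin{defn}[\cite{W16}]
Let $\area(\gamma)=\sum_i\max(\gamma_i-1,0)$. Let $\dinv(\gamma,\pi)$ be the
number of \emph{dinv pairs}, that is, pairs $i<j$ such that
\begin{align}
\label{dinv}
(\gamma_i=\gamma_j\text{ and }\pi_i>\pi_j)\quad\text{or}\quad
(\gamma_i+1=\gamma_j\text{ and }\pi_i<\pi_j).
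\end{align}
For $v\in\{0,1\}^n$, put
$\Gamma_v=\{\gamma\in\mathbb{N}^n:\gamma_i=0\Leftrightarrow v_i=1\}$ and
\begin{align}
\label{GL}
G_\gamma=\sum_{\pi\in\mathbb{P}^n}t^{\dinv(\gamma,\pi)}x_{\pi_1}\cdots x_{\pi_n},
\qquad
L_v=\sum_{\gamma\in\Gamma_v}q^{\area(\gamma)}G_\gamma .
\end{align}
\end{defn}

For instance, $\gamma=1021$ has area $1$, and with $\pi=3132$ its dinv pairs
are $(1,4)$ and $(2,4)$.

A last column can always be rotated or deleted. With a dot for concatenation,
we have for any $k\in\mathbb{N}$ and any label $c$
\begin{align}
\label{rotate}
\dinv(\gamma\cdot(k+1),\,\pi\cdot c)&=\dinv(k\cdot\gamma,\,c\cdot\pi),\\
\label{delete}
\dinv(\gamma\cdot0,\,\pi\cdot c)&=\dinv(\gamma,\pi)+N(c),
\end{align}
where $N(c)=\#\{i:\gamma_i=0,\ \pi_i>c\}$. Equation \eqref{delete} is read off
from \eqref{dinv}. On both sides of \eqref{rotate}, the extra column pairs with
the larger labels at height $k+1$ and the smaller labels at height $k$.

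The inner product in the theorem makes sense because each $G_\gamma$ is
symmetric. This is a known property of LLT polynomials \cite{LLT,HHL}, and it
is quoted in \cite{W16}. A reader who grants it may skip the next lemma. We
include a proof, condensed from the appendix of \cite{HHL}, to show that no
theory is needed here either.

\begin{lemma}
Each $G_\gamma$, and hence each $L_v$, is symmetric in $x_1,x_2,\ldots$.
\end{lemma}

\begin{proof}
To exchange $x_c$ and $x_{c+1}$, fix the positions and values of all labels
other than $c$ and $c+1$. The dinv pairs involving a fixed label are then
determined, so it suffices to prove the lemma with labels restricted to
$\{1,2\}$. We induct on the length. Since \eqref{rotate} lowers the total
height, we may rotate until the word has the form $\gamma\cdot0$. By
\eqref{delete}, its last column contributes
\[
x_2+x_1t^{N(1)}=x_1+x_2+(t-1)x_1\sum_j t^{N_j},
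\]
where $j$ runs over the columns of height $0$ and label $2$, and $N_j$ counts
such columns to the right of $j$. In $(\gamma,\pi)$, column $j$ pairs exactly
with the columns of height $0$ and label $1$ to its right. So, if
$\gamma^{(j)}$ is $\gamma$ without its $j$th letter,
\[
G_{\gamma\cdot0}=(x_1+x_2)G_\gamma
+(t-1)x_1x_2\sum_{j\,:\,\gamma_j=0}t^{\#\{i>j\,:\,\gamma_i=0\}}G_{\gamma^{(j)}}
\]
in two variables. This is symmetric by induction.
\end{proof}

For a symmetric function $F$ that is homogeneous of degree $n$, set
\[
\psi(F)=\sum_{d=0}^n\langle F,e_{n-d}h_d\rangle a^d .
\]

\begin{thm}[{\cite[Theorem 2.1]{W16}}]
\label{thm:main}
We have $f_v=\psi(L_v)$ for every $v\in\{0,1\}^n$.
\end{thm}

\begin{proof}
We check that $\psi(L_v)$ satisfies \eqref{eh}. Clearly
$\psi(L_\emptyset)=1$. The rotation $\gamma\cdot(k+1)\mapsto k\cdot\gamma$ is a
bijection from $\Gamma_{v0}$ to $\Gamma_{1v}\sqcup\Gamma_{0v}$. It preserves
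$G$ by \eqref{rotate}. It preserves the area if $k=0$ and lowers it by one
otherwise. Hence
\begin{align}
\label{bergeron}
L_{v0}=L_{1v}+qL_{0v},
\end{align}
which gives the second rule. For the third, it is enough to show that
$\psi(G_{\gamma\cdot0})=(t^{|v|}+a)\psi(G_\gamma)$ for each
$\gamma\in\Gamma_v$.

Call a word in the alphabet $\mathbb{P}\cup\{\infty\}$ \emph{packed} if its set
of finite letters is $\{1,\ldots,\ell\}$ for some $\ell\geq0$. Expanding
\eqref{geom} as a geometric series gives
\[
e_{n-d}h_d=\sum(-1)^{n-d-\ell}h_{\alpha_1}\cdots h_{\alpha_\ell}h_d,
\]
summed over all sequences $(\alpha_1,\ldots,\alpha_\ell)$ of positive integers
with sum $n-d$. Apply \eqref{dual} and rename the label $\ell+1$ as $\infty$.
This gives
\begin{align}
\label{packed}
\psi(G_\gamma)=\sum_{\pi\text{ packed}}(-1)^{n-d-\ell}a^d\,t^{\dinv(\gamma,\pi)},
\end{align}
where $\pi$ has length $n$, with $\ell$ distinct finite letters and $d$ copies
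of $\infty$.

Every packed word of length $n+1$ arises exactly once by taking a packed word
$\pi$ of length $n$, appending a letter
\[
c\in\{\tfrac12,\ 1,\ \tfrac32,\ \ldots,\ \ell,\ \ell+\tfrac12,\ \infty\},
\]
and renumbering the finite letters so as to preserve their order. By
\eqref{delete}, this multiplies the term of $\pi$ in \eqref{packed} by
$-t^{N(c)}$ if $c$ is an integer, by $a$ if $c=\infty$, and by $t^{N(c)}$
otherwise. Now $N(\frac12)=|v|$, and $N(c+\frac12)=N(c)$ for each integer $c$.
So the multipliers add up to
\begin{align}
\label{cancel}
t^{N(1/2)}+\sum_{c=1}^{\ell}\left(-t^{N(c)}+t^{N(c+1/2)}\right)+a=t^{|v|}+a
\end{align}
for every $\pi$, as required.
\end{proof}

As an example, take $\gamma=0$. The packed word $1$ extends to
$21,11,12,1\infty$, with terms $t,-1,1,a$. The packed word $\infty$ extends to
$\infty1,\infty\infty$, with terms $at,a^2$. The total is
$(t+a)(1+a)=f_{11}$.

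In \cite{W16}, $f_v$ is defined by $f_\emptyset=1$,
$f_{0^n}=(1-q)^{-1}f_{10^{n-1}}$, and
\[
f_v=\sum_{w\in\{0,1\}^{n-|v|}}q^{n-|v|-|w|}f_w\prod_{i\,:\,v_i=1}(t^{m_i}+a).
\]
Here the letters of $w$ are placed under the zeros of $v$, and $m_i$ counts the
ones of $v$ to the left of position $i$ together with the ones of $w$ to its
right. As noted in \cite{EH}, this is the same family. Indeed, the display
results from applying \eqref{eh} once to each letter of $v$, from right to
left, with $w$ recording the letters that arrive at the front. The rule for
$0^n$ is the second rule of \eqref{eh} with $v=0^{n-1}$. So Theorem
\ref{thm:main} holds under either definition.

The same cancellation gives a formula with no symmetric functions in it. Put
\begin{align}
\label{dinvi}
\dinv_i(\gamma)=\#\{j<i:\gamma_j=\gamma_i\}+\#\{j>i:\gamma_j=\gamma_i+1\}.
\end{align}

\begin{cor}[\cite{W16}]
\label{cor:infinite}
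For every $v\in\{0,1\}^n$,
\[
f_v=\sum_{\gamma\in\Gamma_v}q^{\area(\gamma)}
\prod_{i=1}^n\left(a+t^{\dinv_i(\gamma)}\right).
\]
\end{cor}

\begin{proof}
Let $i$ be the rightmost column of minimum height. It pairs exactly with those
columns counted by $\dinv_i(\gamma)$ whose labels exceed its own. Summing
\eqref{packed} over its label, as in \eqref{cancel}, therefore gives the factor
$a+t^{\dinv_i(\gamma)}$. No $\dinv_j(\gamma)$ counts column $i$, so we may
delete this column and repeat.
\end{proof}

\section{A finite formula}
\label{sec:finite}

The set $\Gamma_v$ is infinite whenever $v$ contains a zero. Wilson's second
formula replaces it by the following finite set.

\begin{defn}[\cite{W16}]
A \emph{Fubini word} is a word $\gamma$ whose set of letters is
$\{0,1,\ldots,\max(\gamma)\}$. In a \emph{barred Fubini word}, an entry may
carry a bar provided that it is positive, its value occurs only once, and it
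exceeds every entry to its left. For $v\neq0^n$, let $\fubini_v$ be the set of
barred Fubini words with $\gamma_i=0\Leftrightarrow v_i=1$. Let
$\fubini_{0^n}=\fubini_{10^{n-1}}$.
\end{defn}

For instance, $\fubini_{00}=\fubini_{10}=\{01,0\overline1\}$. Write
$\barstat(\gamma)$ for the number of bars. For a barred word, the second case
of \eqref{dinv} and the second term of \eqref{dinvi} count only those $j$ for
which $\gamma_j$ is unbarred. With this convention $G_\gamma$ is again defined
by \eqref{GL}.

The proof in \cite{W16} passes through a chain of intermediate sets of barred
words. We keep its key observation, that weights factor across a missing
height, but we apply it only at the first such height and need no intermediate
sets.

\begin{thm}[{\cite[Theorem 3.1]{W16}}]
\label{thm:finite}
For $n\geq1$ and $v\in\{0,1\}^n$,
\[
L_v=\sum_{\gamma\in\fubini_v}
\frac{q^{\area(\gamma)+\barstat(\gamma)}}{(1-q)^{\barstat(\gamma)+\chi(v=0^n)}}
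\,G_\gamma,
\]
where $\chi(v=0^n)$ is $1$ if $v=0^n$ and $0$ otherwise.
\end{thm}

\begin{proof}
Call the right-hand side $M_v$, put $M_\emptyset=1=L_\emptyset$, and induct on
$n$. We have $(1-q)L_{0^n}=L_{10^{n-1}}$ by \eqref{bergeron} and
$(1-q)M_{0^n}=M_{10^{n-1}}$ by definition, so we may assume $v\neq0^n$.

Given $\gamma$ in $\Gamma_v$ or in $\fubini_v$, let $k\geq1$ be the least
height that does not occur unbarred. Call a column \emph{low} if its height is
less than $k$ and \emph{high} otherwise. No dinv pair joins a low column to a
high one, since that would require an unbarred $k$. In both $L_v$ and $M_v$,
the low columns form an arbitrary unbarred Fubini word on a subset of the
positions, with its zeros exactly at the ones of $v$. Fix this subset and word.
This fixes $k$ and the number $m<n$ of high columns, and it remains to compare
the contributions of the high columns. If $m=0$, both are $1$.

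Suppose $m>0$. In $L_v$ the high columns have arbitrary heights greater than
$k$. Lowering them by $k$ shows that they contribute $q^{km}L_{0^m}$.

In $M_v$ the Fubini condition forces the height $k$ to occur. It is barred, so
it occurs only in the leftmost high column. Erase this bar and lower the high
columns by $k$. This is a bijection onto $\fubini_{0^m}$, because low columns
never prevent a high column from being barred. It preserves dinv and lowers the
area by $km-1$, and the erased bar had weight $q/(1-q)$. Since $M_{0^m}$
includes a factor $1/(1-q)$ from $\chi$, the high columns contribute
$q^{km}M_{0^m}$. The two contributions agree by induction.
\end{proof}

\begin{cor}[\cite{W16}]
For $n\geq1$ and $v\in\{0,1\}^n$,
\[
f_v=\sum_{\gamma\in\fubini_v}
\frac{q^{\area(\gamma)+\barstat(\gamma)}}{(1-q)^{\barstat(\gamma)+\chi(v=0^n)}}
\prod_{i=1}^n\left(a+t^{\dinv_i(\gamma)}\right).
\]
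\end{cor}

\begin{proof}
Extract coefficients from Theorem \ref{thm:finite} as in \eqref{packed}. The
proof of Corollary \ref{cor:infinite} evaluates the resulting sums over packed
words, since it applies unchanged when any entries of $\gamma$ are barred.
\end{proof}

\section{Conjectures}
\label{sec:conjectures}

The proofs above also confirm two statements that are left open in \cite{W16}.
We claim no priority for either. First, \eqref{bergeron} is the first identity
in Bergeron's conjecture \cite[Conjecture 4.2]{W16}.

Second, Wilson observed that the numbers $b_n=|\fubini_{0^n}|$, which begin
$1,1,2,7,35,226$ at $n=0$, appear to have exponential generating function
$\sqrt{e^z/(2-e^z)}$. Let $F_n$ count the Fubini words of length $n$, with
$F_0=1$. These words encode ordered set partitions, so
$\sum_nF_nz^n/n!=1/(2-e^z)$. Cut a word in $\fubini_{0^n}$ as in the proof of
Theorem \ref{thm:finite}. The low columns other than the initial zero, lowered
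by one, form an arbitrary Fubini word, possibly empty. Hence, for $n\geq1$,
\[
b_n=\sum_{m=0}^{n-1}\binom{n-1}{m}F_{n-1-m}\,b_m .
\]
So $B(z)=\sum_nb_nz^n/n!$ satisfies $B'=B/(2-e^z)$ and $B(0)=1$, whose unique
solution is $\sqrt{e^z/(2-e^z)}$.

We neither use nor prove the conjectures in \cite{W16} that involve the
operator $\nabla$. For later work on that subject, see Carlsson and Mellit
\cite{CM} and Kim and Oh \cite{KO}.

\end{document}
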